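\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\fotwo}{\ensuremath{\mathbf{FO}^2}\xspace}
\newcommand{\ctwo}{\ensuremath{\mathbf{C}^2}\xspace}
\newcommand{\vecn}{\mathbf{n}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\BoxP}{\mathsf{Box}}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Approximate Model Counting of Two-Variable Logic in Polylogarithmic Time and Exact Sampling in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider weighted model counting and model sampling for first-order logic with two variables (\fotwo) over a domain of size $n$. For a fixed sentence both problems take time polynomial in $n$, but the degree of the known polynomials grows with the sentence. Is this growth necessary? We show that, for nonnegative weights, the weighted model count can be computed to $d$ significant digits in time polynomial in $\log n$ and $d$. We also give an exact sampler whose expected running time, preprocessing included, is $O(n^2)$ for every sentence, which is optimal. Thus approximate counting and exact sampling for \fotwo are fixed-parameter tractable. Unless $\mathrm{P}=\mathrm{NP}$, the counting result does not extend to two-variable logic with counting quantifiers.
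\end{abstract}

\begin{IEEEkeywords}
model counting, model sampling, first-order logic, lifted inference, fixed-parameter tractability.
\end{IEEEkeywords}

\section{Introduction}

Counting and sampling the models of a sentence underlie inference in statistical relational models~\cite{RD06} and the random generation of combinatorial structures. The input is a first-order sentence $\Gamma$, weights on its predicates, and a positive integer $n$. \emph{Weighted model counting} asks for the total weight $Z$ of the models over a domain of size $n$. \emph{Model sampling} asks for a model drawn with probability proportional to its weight.

For the two-variable fragment \fotwo, both problems are solvable in time polynomial in $n$ when the sentence is fixed~\cite{VdB11,VMD14,BVGS15,WPWK23}. The algorithms run through the ways of distributing $n$ elements among the 1-types of the sentence. The degree of the polynomial can therefore be exponential in the number of predicates.

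Meng et al.~\cite{Meng25} proved that the related \emph{enumeration} problem has delay $\widetilde O(n^2)$ for every \fotwo sentence. They raised the question whether counting and sampling are also fixed-parameter tractable, that is, solvable in time $f(\Gamma)\,n^{c}$ for an absolute constant $c$. Their method rests on the fact that the existence of a model depends only on the sizes of the 1-types truncated at a constant. The weight of the models has no such property. Its logarithm is in general not concave in these sizes, and the weight may be spread over a number of size vectors that is a high power of $n$.

\subsection{Our Contributions}

We answer the question affirmatively for exact sampling and for approximate counting. In both results the sentence may use equality, the weights are nonnegative rationals, and linear cardinality constraints on unary predicates may be imposed.

\begin{theorem}\label{th:count}
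Fix an \fotwo sentence and its weights. Given $n$ in binary and an integer $d\ge1$, a deterministic algorithm computes a floating-point number $\widehat Z$ with $|\widehat Z-Z|\le 2^{-d}Z$ in time polynomial in $\log n$ and $d$.
\end{theorem}

Taking $d=O(n^2)$ recovers the classical polynomial bound for exact counting with nonnegative weights. For fixed precision, the dependence on $n$ is exponentially better. The degree in Theorem~\ref{th:count} depends on the sentence, but every power of $\log x$ is $O(x^\delta)$. Hence, for every $\delta>0$, relative error $\varepsilon$ is achieved in time $O((n/\varepsilon)^\delta)$. The same precision is obtained for the probability of an \fotwo query, which is a ratio of two counts.

\begin{theorem}\label{th:sample}
There is an algorithm that, given an \fotwo sentence $\Gamma$, weights $w$ and $n$, reports $Z=0$ or outputs a model with probability exactly proportional to its weight. Its expected running time is at most $f(\Gamma,w)\,n^2$, where $f$ is computable.
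\end{theorem}

This is optimal in $n$, since a model with one unconstrained binary predicate contains $n^2$ random bits.

The extension \ctwo of \fotwo by counting quantifiers is also tractable for counting and sampling in the classical sense~\cite{Kuz21,WPWK24}. We show that at this finer scale it behaves differently, because it can encode the following problem.

\begin{problem}
Fix a system $\mathcal E$ of quadratic equations with integer coefficients, in three parameters and $k$ unknowns. Given $N$ and parameter values in $\{0,\dots,N-1\}$, the problem $\BoxP(\mathcal E)$ asks for the existence of a solution in $\{0,\dots,N-1\}^k$.
\end{problem}

\begin{theorem}\label{th:hard}
The following hold for unit weights and without cardinality constraints.
\begin{enumerate}
\item Unless $\mathrm P=\mathrm{NP}$, there is a \ctwo sentence whose number of models cannot be approximated within a factor $2$ in time polynomial in $\log n$.
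\item Let $c\ge1$. Suppose that every \ctwo sentence has a factor-$2$ approximate counter, or that every \ctwo sentence has an exact sampler, running in expected time $O(n^c)$. Then every $\BoxP(\mathcal E)$ has a bounded-error algorithm running in time $O(N^{60c})$, whatever the number of unknowns.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

Several works lower the degree of exact counting, through cell graphs~\cite{BK21}, better treatment of counting quantifiers~\cite{TK24,Sun26}, or decompositions of the interactions between 1-types~\cite{Zheng26}. In all of them the degree is unbounded over sentences. Earlier approximate counting~\cite{BK20} calls a propositional counter on ground formulas.

The closest sampling result is due to Zou et al.~\cite{Zou26}. They draw a model of a \ctwo sentence with $O(n^2)$ arithmetic operations after a preprocessing phase of $O(n^{2q})$ operations, where $q$ is a number of element states determined by the sentence. Theorem~\ref{th:sample} removes this phase for \fotwo. Theorem~\ref{th:hard} is an obstacle to removing it for \ctwo.

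We borrow several ideas. That many potential witnesses almost surely provide one is the argument behind the zero-one law~\cite{Fag76}. That a direction of wrong curvature pushes an optimum to the boundary is used in integer quadratic programming by Lokshtanov~\cite{Lok15} and by Ari and Hildebrand~\cite{AH26}; we apply it to sums. Lemma~\ref{le:index} is an algorithmic relative of the entropy bounds for semialgebraic sets~\cite{YC04}. Theorem~\ref{th:hard} uses a quartic penalty, as does the hardness proof for integer polynomial optimization in~\cite{DHKW06}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$. For real $t\ge0$, the factorial $t!$ is defined by the gamma function. For $Y\subseteq\Reals^k$, let $\lfloor Y\rfloor$ be the set of coordinatewise floors of points of $Y$. A floating-point number is $a2^e$, with the integers $a,e$ written in binary. The sampler runs on a RAM with $O(\log n)$-bit words and fair random bits. Constants in $O(\cdot)$, including those in exponents, may depend on the sentence and the weights.

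\subsection{First-Order Logic}

Vocabularies consist of unary and binary predicates. Each predicate has one weight for its true ground atoms and one for its false ground atoms. The weight of a set of ground literals, and in particular of a model over $[n]$, is the product of their weights.

A \emph{cardinality constraint} has the form $\sum_U a_U|U|\le b$, where $U$ ranges over unary predicates. The integers $a_U$ are regarded as part of the sentence. The integer $b$ belongs to the input, and we may assume $|b|=O(n)$.

We assume that $\Gamma$ is in Scott normal form
\[
\forall x\forall y:\phi(x,y)\ \land \bigwedge_{k\in[m]}\forall x\exists y:\beta_k(x,y),
\]
where $\phi$ and the $\beta_k$ are quantifier-free and may contain equality. To reach this form, repeatedly replace an innermost subformula $\exists y:\psi$ by a new atom $U(x)$ with both weights $1$. Add the conjuncts $\forall x\forall y:\psi\to U(x)$ and $\forall x\exists y:U(x)\to\psi$. Every model has a unique expansion, of the same weight.

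\subsection{Types, Demands and Configurations}

A \emph{1-type} assigns truth values to the atoms $U(x)$ and $R(x,x)$. We keep only the 1-types that have positive weight and satisfy $\phi(x,x)$. We number them $1,\dots,p$ and denote their weights by $w_i$.

A \emph{2-type} assigns truth values to the atoms $R(x,y)$ and $R(y,x)$ for distinct $x,y$. It is \emph{admissible} for $(i,j)$ if it has positive weight and satisfies $\phi(x,y)\land\phi(y,x)$ when $x,y$ have 1-types $i,j$. Let $r_{ij}=r_{ji}$ be the total weight of these 2-types. Fix $\eta\in(0,1/2]$ such that each of them has weight at least $\eta r_{ij}$.

An element $u$ has the \emph{demand} $k\in[m]$ if its 1-type makes $\beta_k(u,u)$ false. A 2-type on the pair $\{u,v\}$ \emph{serves} this demand if it makes $\beta_k(u,v)$ true. A model of positive weight is thus an assignment of 1-types and admissible 2-types that serves all demands.

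A \emph{configuration} $\vecn=(n_1,\dots,n_p)$ lists the numbers of elements of each 1-type. We collect the conditions $n_i\ge0$, $\sum_i n_i=n$ and the cardinality constraints in a system $A\vecn\le\mathbf b$ with a fixed integer matrix $A$. Its integer solutions are called \emph{feasible}. If $Z(\vecn)$ is the total weight of the models with configuration $\vecn$, then $Z$ is the sum of $Z(\vecn)$ over the feasible $\vecn$.

\subsection{Algorithms in Fixed Dimension}

Polynomials have rational coefficients and are written densely. When the number of variables is fixed, each of the following tasks takes polynomial time.
\begin{itemize}
\item[(F1)] Find an integer point of a rational polytope, or report that none exists~\cite{Len83}.
\item[(F2)] Compute the sum of a polynomial over the integer points of a rational polytope~\cite{Bar94,DHKW06}. The degree is not required to be fixed.
\item[(F3)] Eliminate the quantifiers from a formula over the ordered field of reals. In particular, decide a sentence, or list the intervals forming a definable subset of $\Reals$~\cite{Col75,BPR06}.
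\end{itemize}
The exponents are computable from the number of variables.

\section{The Weight of a Configuration}\label{sec:weight}

In this section we approximate $Z(\vecn)$ by a product of positive factors. Throughout the paper,
\[
\ell=d+\lceil\log_2(n+1)\rceil,\qquad T=C\ell,
\]
where $C$ is a sufficiently large integer constant.

Fix a set $L\subseteq[p]$ and an assignment of 1-types whose configuration has $n_i\ge T/2$ for all $i\in L$. Elements with a 1-type in $L$ are \emph{large}. The others are \emph{small} and form the set $S$.

\begin{definition}[Rows, Cores and Candidates]
A demand of a large element is \emph{soft} if some admissible 2-type with another large element serves it, and \emph{hard} otherwise. A \emph{row} of a large element assigns admissible 2-types to its pairs with $S$ and serves all its hard demands.

A demand of a small element is \emph{soft} if some row of some large element serves it, and \emph{hard} otherwise. A \emph{core} assigns admissible 2-types to the pairs within $S$ and serves all hard demands of small elements.

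A \emph{candidate} consists of an assignment of 1-types, a core, a row for every large element, and arbitrary admissible 2-types on the pairs of large elements.
\end{definition}

Let $\sigma$ be the total weight of the cores, and $\rho_i$ that of the rows of an element of 1-type $i\in L$. These numbers depend only on $L$ and $(n_j)_{j\notin L}$. The candidates with configuration $\vecn$ have total weight
\begin{equation}\label{eq:W}
W(\vecn)=\sigma\, n!\prod_{i\in[p]}\frac{w_i^{n_i}}{n_i!}\prod_{i\in L}\rho_i^{n_i}r_{ii}^{\binom{n_i}{2}}\prod_{\substack{i,j\in L\\ i<j}}r_{ij}^{n_in_j}.
\end{equation}

\begin{example}\label{ex:col}
Consider properly 2-colored graphs without isolated vertices, with unit weights. Here $r_{11}=r_{22}=1$ and $r_{12}=2$. If $L=\{1,2\}$, all demands are soft and $W=\binom n{n_1}2^{n_1n_2}$. If $L=\{1\}$, the demands of the large vertices are hard and $W=\binom n{n_1}(2^{n_2}-1)^{n_1}$.
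\end{example}

\begin{proposition}\label{pr:cand}
Every model of positive weight with configuration $\vecn$ is a candidate, and $(1-2^{-d})W(\vecn)\le Z(\vecn)\le W(\vecn)$.
\end{proposition}
\begin{proof}
In a model, the hard demands of a large element can only be served from $S$, so its pairs with $S$ form a row. The hard demands of small elements are then served within $S$. This proves the first claim and the upper bound.

Let $W(\vecn)>0$, and draw a candidate with probability proportional to its weight. Given the 1-types, the core, the rows and the 2-types between large elements are independent. The candidate is a model unless a soft demand is left unserved.

A soft demand of a large element is served, independently and with probability at least $\eta$, by each of at least $T/2-1$ pairs.

Consider a soft demand of a small element, and a row of 1-type $i$ that serves it. Select at most $m+1$ pairs of this row that serve this demand and the hard demands of the large element. An unconditioned assignment to the pairs agrees with the row on the selected pairs with probability at least $\eta^{m+1}$. In that event it is a row serving the demand. Hence each of the $n_i\ge T/2$ random rows of 1-type $i$ serves the demand with probability at least $\eta^{m+1}$.

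The probability that some demand is unserved is therefore at most $mn(1-\eta^{m+1})^{T/2-1}$. This is at most $2^{-d}$ for large $C$.
\end{proof}

The small elements are handled exactly, by the known methods of~\cite{VMD14,WPWK23}. A proof is included in the appendix.

\begin{lemma}\label{le:small}
The hard demands and the numbers $\rho_i,\sigma$ can be computed in time $(|S|+2)^{O(1)}$. A core can be drawn with probability proportional to its weight in the same expected time.
\end{lemma}

\section{From Configurations to Polytopes}\label{sec:pieces}

We now divide the feasible configurations into few sets, on each of which $\ln W$ is a smooth function.

\begin{definition}[Piece]
For a feasible $\vecn$, record the following data:
\begin{itemize}
\item the set $J$ of inequalities of $A\vecn\le\mathbf b$ whose slack is at most $T$, together with these slacks;
\item for each $i$ in $L=\{i:n_i>T\}$, the power of two $X_i$ with $X_i\le n_i\le 2X_i-1$.
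\end{itemize}
A \emph{piece} is a class of configurations with equal data.
\end{definition}

There are $\ell^{O(1)}$ possible data. Note that $J$ determines $L$, and that the small coordinates are constant on a piece, with $|S|\le pT$. Using (F1) and Lemma~\ref{le:small}, we list the pieces and find a configuration $\vecn^0$ in each. By~\eqref{eq:W}, $W$ is either zero or positive on a whole piece. We discard the pieces on which it is zero. By Proposition~\ref{pr:cand}, $Z=0$ if and only if no piece remains. From now on $Z>0$.

Fix a piece, and let $A_J$ consist of the rows of $A$ in $J$. Let the columns of $B$ form a fixed basis of the lattice $\Ints^p\cap\ker A_J$, of rank $k$. Put $\vecn(z)=\vecn^0+Bz$. Let $P\subseteq\Reals^k$ be the polytope on which all slacks outside $J$ are at least $T+1$ and $X_i\le n_i\le2X_i-1$ for $i\in L$. Its integer points correspond bijectively to the configurations of the piece, and its points have norm $O(n)$.

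Call $z\in\Reals^k$ \emph{safe} if all slacks of $\vecn(z)$ outside $J$ are at least $T/2$. For large $C$, every point within sup-distance $1$ of $P$ is safe. A safe integer point gives a feasible configuration, possibly in another piece. Proposition~\ref{pr:cand} applies to it with the same $L$, $\rho_i$ and $\sigma$.

For safe $z$, let $F(z)$ be the logarithm of the expression~\eqref{eq:W} at $\vecn=\vecn(z)$. Then
\begin{align*}
F(z)&=a_0+Q(\vecn)+\sum_{i\in L}\bigl(a_in_i-\ln n_i!\bigr),\\
Q(v)&=\tfrac12\sum_{i,j\in L}v_iv_j\ln r_{ij},
\end{align*}
where $a_i=\ln(w_i\rho_i)-\frac12\ln r_{ii}=O(n)$ and $a_0$ is constant on the piece. Thus $|F|=O(n^2)$ and $\|\nabla F\|=O(n)$ on $P$. The form $Q$ depends only on $J$.

We have $(\ln t!)''=\sum_{j\ge1}(t+j)^{-2}$. So the second derivative of $F$ in a direction $u$, with $v=Bu$, equals
\begin{equation}\label{eq:hess}
2Q(v)-\sum_{i\in L}\psi_iv_i^2,\qquad \frac1{n_i+1}\le\psi_i\le\frac1{n_i}.
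\end{equation}
In particular, the Hessian of $F$ is bounded by a constant at all safe points. This lets us pass from real points to integer points.

\begin{lemma}\label{le:round}
If $Y\subseteq P$ and $F\ge\theta$ on $Y$, then $|\lfloor Y\rfloor|\,e^\theta=O(Z)$. In particular, $e^{\max_PF}=O(Z)$.
\end{lemma}
\begin{proof}
Round $z\in Y$ to a random vertex $z'$ of the cube $\lfloor z\rfloor+[0,1]^k$ so that $z'$ has mean $z$. In the Taylor expansion of $F(z')$ at $z$, the linear term has mean zero and the remainder is $O(1)$. Hence some vertex $z'$ has $F(z')\ge\theta-O(1)$. It is safe, so $Z(\vecn(z'))=\Omega(e^\theta)$ by Proposition~\ref{pr:cand}. Each integer point is a vertex of only $2^k$ cubes.
\end{proof}

The next lemma follows from Stirling's series and is proved in the appendix.

\begin{lemma}\label{le:poly}
In time $\ell^{O(1)}$ one can compute a polynomial $G$ with $|G-F|\le2^{-\ell}$ on $P$. At a rational point of $P$ with $\ell^{O(1)}$ bits, $\nabla F$ can be computed within $1/n$ in time $\ell^{O(1)}$. At an integer point of $P$, $F$ can be computed within $2^{-D}$ in time $(\ell+D)^{O(1)}$, for every $D\ge1$.
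\end{lemma}

\section{Approximate Model Counting}\label{sec:count}

The counting algorithm distinguishes two kinds of pieces. Call $J$, and its pieces,
\begin{itemize}
\item \emph{unstable} if $Q(v)>0$ for some integer vector $v\in\ker A_J$;
\item \emph{stable} if $Q(v)\le\|v\|^2/(16n)$ for all $v\in\ker A_J$.
\end{itemize}
The two cases overlap, which allows us to certify one of them. If $\ker A_J=0$, then $J$ is stable. Otherwise, compute the maximum $\lambda_J$ of $Q$ on the unit sphere of $\ker A_J$ within $1/(64n)$. If the result is at most $1/(32n)$, then $J$ is stable. If not, $\lambda_J>0$, and an exhaustive search finds an integer $v\in\ker A_J$ with $Q(v)>0$ in time independent of $n$ and $d$. We do this for all $J$ whose numbers $r_{ij}$, $i,j\in L$, are positive, and choose $C$ afterwards.

\begin{example}
In Example~\ref{ex:col} with $L=\{1,2\}$, the kernel is spanned by $v=(1,-1)$ and $Q(v)=-\ln2$, so the pieces are stable. If edges must instead join vertices of equal color, then $Q(v)=\ln 2$. In that case almost all weight lies on configurations in which one color is rare.
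\end{example}

\subsection{Unstable Pieces}

\begin{lemma}\label{le:unstable}
For large $C$, the sum of $W$ over all pieces certified as unstable is $O(2^{-\ell}Z)$.
\end{lemma}
\begin{proof}
Let $\vecn$ lie in such a piece, with vector $v$, and put $t=\lfloor T/(2\|Av\|_\infty)\rfloor$. The segment from $\vecn-tv$ to $\vecn+tv$ is safe. By~\eqref{eq:hess}, the second derivative of $\ln W$ along it is at least $2Q(v)-2\|v\|^2/T\ge Q(v)$. So at one endpoint $\ln W$ exceeds $\ln W(\vecn)$ by at least $Q(v)t^2/2$, which is at least $(p+1)\ell$ for large $C$. That endpoint is a safe integer point, so its value of $W$ is at most $2Z$. Therefore $W(\vecn)\le2Ze^{-(p+1)\ell}$. There are at most $(n+1)^p\le2^{p\ell}$ configurations.
\end{proof}

\subsection{Stable Pieces}

On a stable piece, we enclose all points of significant weight in a polytope on which $F$ varies little.

\begin{lemma}\label{le:stable}
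Let $P$ be the polytope of a stable piece and $\mu=\max_PF$. In time $\ell^{O(1)}$ one can compute a rational polytope $K\subseteq P$ such that
\begin{enumerate}
\item $K$ contains every $z\in P$ with $F(z)\ge\mu-(p+1)\ell$;
\item $F\ge\mu-O(\ell)$ on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in\Reals^k$ and $v=Bu$, define
\[
I(u)=\sum_{i\in L}v_i^2/X_i,\qquad H(u)=I(u)-2Q(v).
\]
The vector $v$ is supported on $L$, so $I(u)\ge\|v\|^2/n$. Stability gives $2Q(v)\le I(u)/8$. Hence $H(u)=\Omega(\|u\|^2/n)$ and $I(u)/2-2Q(v)\ge H(u)/3$. By~\eqref{eq:hess}, the second derivative of $F$ in direction $u$ lies in $[-H(u),-H(u)/3]$ throughout $P$. For $y,z\in P$ this yields
\begin{align}
&|F(z)-F(y)-\nabla F(y)\cdot(z-y)|\le \tfrac12H(z-y),\label{eq:taylor}\\
&\mu\ge F\bigl(\tfrac{y+z}2\bigr)\ge\tfrac12\bigl(F(y)+F(z)\bigr)+\tfrac1{24}H(z-y).\label{eq:mid}
\end{align}

Take $G$ from Lemma~\ref{le:poly}. By binary search with (F3), compute $M=\lceil\max_PG\rceil$. By repeated bisection with (F3), find a box of side at most $1/n$ containing a point of $P$ with $G\ge M-1$. By linear programming, find a rational $y\in P$ in this box. Since $\|\nabla F\|=O(n)$, we have $F(y)\ge\mu-O(1)$.

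Compute a rational vector $g$ within $1/n$ of $\nabla F(y)$. Then $g\cdot(z-y)$ and $\nabla F(y)\cdot(z-y)$ differ by $O(1)$ on $P$. Approximating the coefficients of $H$ within a small multiple of $1/n$ gives a rational form between $H/2$ and $2H$. By Gaussian elimination, write it as $\sum_{j\in[k]}\delta_jh_j(u)^2$ with rational $\delta_j>0$ and rational linear forms $h_j$. For a large integer constant $c$, choose rationals $\alpha_j$ with $c\ell\le\delta_j\alpha_j^2\le2c\ell$. Let $K$ consist of the $z\in P$ with
\[
|g\cdot(z-y)|\le c\ell,\qquad |h_j(z-y)|\le\alpha_j\quad(j\in[k]).
\]

Suppose $F(z)\ge\mu-(p+1)\ell$. Then~\eqref{eq:mid} gives $H(z-y)=O(\ell)$, and~\eqref{eq:taylor} gives $|g\cdot(z-y)|=O(\ell)$, with constants independent of $c$. So $z\in K$ when $c$ is large. Conversely, both quantities are $O(\ell)$ on $K$, and~\eqref{eq:taylor} gives the second claim.
\end{proof}

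\begin{algorithm}[tbp]
\caption{Approximate Model Counting for \fotwo}\label{alg:count}
\begin{algorithmic}[1]
\State Certify each $J$, choose $C$, and list the pieces
\State $\widehat Z\gets0$
\For{each piece $P$ certified as stable}
\State Compute $G$, $M$ and $K$ as in Lemma~\ref{le:stable}
\State $\Theta\gets$ Taylor polynomial of $\exp$ of degree $O(\ell)$
\State $\widehat Z\gets\widehat Z+e^M\sum_{z\in K\cap\Ints^k}\Theta(G(z)-M)$
\EndFor
\State \Return $\widehat Z$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:count}]
We analyze Algorithm~\ref{alg:count}. On $K$ we have $|G-M|=O(\ell)$. On an interval of radius $O(\ell)$ around zero, a Taylor polynomial $\Theta$ of degree $O(\ell)$ approximates $\exp$ with relative error $2^{-\ell}$. Thus $e^M\Theta(G(z)-M)$ approximates $W(\vecn(z))$ with relative error $O(2^{-\ell})$. The polynomial $\Theta(G-M)$ has size $\ell^{O(1)}$, so (F2) computes its sum exactly in time $\ell^{O(1)}$. The remaining operations are on nonnegative numbers. We perform them in floating point, with total relative error $O(2^{-\ell})$.

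By Lemmas~\ref{le:stable} and~\ref{le:round}, a configuration of a stable piece outside $K$ has $W=O(Ze^{-(p+1)\ell})$. Together these configurations contribute $O(2^{-\ell}Z)$. So do the omitted pieces, by Lemma~\ref{le:unstable}. Finally, the sum of $W$ over all pieces differs from $Z$ by $O(2^{-d}Z)$, by Proposition~\ref{pr:cand}. Increasing $d$ by a constant gives the stated error.
\end{proof}

\begin{remark}\label{re:uniform}
Algorithm~\ref{alg:count} is one algorithm for all sentences. Its constant $C$ depends on how close to zero the positive numbers $\lambda_J$ are, and we know no computable bound on this. The next section does not use the $\lambda_J$.
\end{remark}

\section{Exact Model Sampling}\label{sec:sample}

The sampler first draws a configuration with probability proportional to $W$, and then a candidate. In this section, $C$ only has to meet the requirements of Sections~\ref{sec:weight} and~\ref{sec:pieces}. All constants are therefore computable.

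\subsection{Configuration Sampling}

We use rejection sampling on the superlevel sets of $G$. These need not be convex, and the number of their integer points is hard to determine. It is enough, however, to index these points with a range comparable to the number of unit cubes that the set meets.

\begin{lemma}\label{le:index}
Fix $k$. Let $Y\subseteq[-R,R]^k$ be given by a conjunction of non-strict polynomial inequalities, and let $s$ be the size of the input, with $R$ in binary. In time $s^{O(1)}$ one can compute an integer $N\le s^{O(1)}|\lfloor Y\rfloor|$ and a partial map from $[N]$ to $Y\cap\Ints^k$ that takes every value exactly once. The map can be evaluated in time $s^{O(1)}$.
\end{lemma}

The proof classifies a point by the lengths of the intervals through it, one coordinate at a time. It is given in the appendix.

\begin{proposition}\label{pr:trial}
In time $\ell^{O(1)}$ one can compute a number $E\le\ell^{O(1)}Z$ and set up a random \emph{trial} with the following behavior. It runs in expected time $\ell^{O(1)}$, returns each feasible $\vecn$ with probability exactly $W(\vecn)/E$, and otherwise fails.
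\end{proposition}
\begin{proof}
By rescaling the polynomials of Lemma~\ref{le:poly}, we obtain for each piece a polynomial $G_P$ that is within $1$ of $F/\ln2$ on $P$. Using (F3), compute the least integer $M$ that bounds every $G_P$ from above on its polytope. Lemma~\ref{le:round} gives $2^M=O(Z)$. Put $D=p\ell$ and
\[
Y_{P,t}=\{z\in P:G_P(z)\ge M-t\}\ \ (t\in[D]),\quad Y_{P,D+1}=P.
\]
The \emph{level} of $z\in P$ is the least $t$ with $z\in Y_{P,t}$. A point of level $t$ has $W\le2^{M-t+2}$. Moreover,
\[
|\lfloor Y_{P,t}\rfloor|\,2^{M-t}=O(Z).
\]
For $t\le D$ this is Lemma~\ref{le:round}. For $t=D+1$ it follows from $|\lfloor P\rfloor|=O(n^p)=O(2^D)$. Apply Lemma~\ref{le:index} to each $Y_{P,t}$, obtaining a range $N_{P,t}$. Then
\[
E:=\sum_{P,t}N_{P,t}\,2^{M-t+2}\le\ell^{O(1)}Z.
\]

A trial chooses $(P,t)$ with probability $N_{P,t}2^{M-t+2}/E$, and then a uniform index in $[N_{P,t}]$. It fails unless the index is mapped to a point $z$ of level $t$. In that case it returns $\vecn(z)$ with probability $W(\vecn(z))/2^{M-t+2}$, and otherwise fails. Each configuration with $W>0$ has one piece, one level and one index, so it is returned with probability $W(\vecn)/E$.

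The last coin is tossed by comparing its bias with a uniform real whose bits are generated on demand. Precision $2^{-j}$ costs time $(\ell+j)^{O(1)}$ by Lemma~\ref{le:poly}, and is insufficient with probability $O(2^{-j})$. The expected cost is thus $\ell^{O(1)}$.
\end{proof}

\subsection{Model Sampling Algorithm}

\begin{algorithm}[tbp]
\caption{Exact Model Sampling for \fotwo}\label{alg:sample}
\begin{algorithmic}[1]
\State List the pieces for $d=1$; if none remains, report $Z=0$
\Loop
\State Repeat trials until one returns a configuration $\vecn$
\State Assign 1-types uniformly at random according to $\vecn$
\State Draw a core, and a row for each large element
\State Draw an admissible 2-type for each large pair
\If{all demands are served}
\State \Return the structure
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{th:sample}]
In Algorithm~\ref{alg:sample}, cores, rows and 2-types are drawn independently with probability proportional to their weights. Given $\vecn$, a candidate is thus produced with probability equal to its weight divided by $W(\vecn)$. Since $\vecn$ is drawn proportionally to $W(\vecn)$, each round produces every candidate with probability proportional to its weight. Every model of positive weight is a candidate, so the output has the required distribution.

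A trial succeeds with probability at least $Z/E\ge\ell^{-O(1)}$. The core takes expected time $\ell^{O(1)}$ by Lemma~\ref{le:small}. A row is drawn by choosing its 2-types independently and repeating until the hard demands are served. As in Proposition~\ref{pr:cand}, an attempt succeeds with probability at least $\eta^m$, so a row takes expected time $O(n)$. Each remaining pair takes expected time $O(1)$, and the final check takes time $O(n^2)$.

A round therefore costs $O(n^2)+(\log n)^{O(1)}=O(n^2)$ in expectation. By Proposition~\ref{pr:cand}, it ends the algorithm with probability at least $1/2$.
\end{proof}

The trials also give approximate counting with a computable dependence on the sentence.

\begin{corollary}\label{co:fpras}
For $0<\varepsilon<1$, the count $Z$ can be approximated with relative error $\varepsilon$, with probability at least $3/4$, in expected time $f\cdot\varepsilon^{-2}(\log(n/\varepsilon))^{f}$. Here $f$ is computable from the sentence and the weights.
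\end{corollary}
\begin{proof}
Take $d=\lceil\log_2(1/\varepsilon)\rceil+3$. The success probability of a trial, multiplied by $E$, is the sum of $W$ over all pieces. This sum is within relative error $\varepsilon/4$ of $Z$. The probability is at least $\ell^{-O(1)}$, so by Chebyshev's inequality $\varepsilon^{-2}\ell^{O(1)}$ trials estimate it with relative error $\varepsilon/4$.
\end{proof}

\section{A Barrier for \fotwo with Counting Quantifiers}\label{sec:hard}

In \ctwo, every element can be required to pick exactly one element from a set of size $\nu$. This contributes a term $n\ln\nu$ to the logarithm of the count. Its second derivative in $\nu$ is unbounded when $\nu\ll\sqrt n$, so the rounding of Lemma~\ref{le:round} fails. We use this to prove Theorem~\ref{th:hard}.

Fix $\mathcal E$ and an instance $(N,u_1,u_2,u_3)$ of $\BoxP(\mathcal E)$. We may assume that $N$ exceeds any given constant.

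\subsection{Encoding the Equations}

Let $U=u_1N^2+u_2N+u_3$, and let $\mathcal I$ be the interval of integers
\begin{equation}\label{eq:window}
\nu=N^{10}+UN^6+\kappa,\qquad 0\le\kappa<N^6.
\end{equation}
Since $N^{10}\le\nu<N^{10}+N^9$, each $\nu\in\mathcal I$ determines $N$ and the $u_j$.

Extend $\mathcal E$ to a quadratic system $\mathcal E'$ in nonnegative integer variables $b_0,\dots,b_q$, where $b_0=1$. The variables stand for the unknowns and parameters of $\mathcal E$, for $N,N^2,\dots,N^9,U,\kappa$, and for the slacks of the required upper bounds. There is one further filler variable. The equations are those of $\mathcal E$, the definitions of the new variables, the upper bounds, and~\eqref{eq:window} with $\nu$ replaced by $\sum_ib_i$.

The system $\mathcal E'$ depends only on $\mathcal E$. In a solution, the variables other than the filler sum to $O(N^9)$, which is less than $N^{10}$. So for every $\nu\in\mathcal I$, the system has a solution with sum $\nu$ if and only if the instance is positive.

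Homogenize the equations to degree two using $b_0$, and let $R$ be the sum of their squares. Write
\[
R(b)=\sum_{\iota\in\{0,\dots,q\}^4}R_\iota\, b_{\iota_1}b_{\iota_2}b_{\iota_3}b_{\iota_4}
\]
with integers $R_\iota$, and fix an integer $\chi>\max_\iota|R_\iota|$.

\subsection{The Sentence}

A model of the sentence $\Gamma_R$ consists of the following data.
\begin{enumerate}
\item A set $\mathcal B$, partitioned into classes $\mathcal B_0,\dots,\mathcal B_q$ with $|\mathcal B_0|=1$, and an arbitrary set $\mathcal C$. We write $b_i=|\mathcal B_i|$, $\nu=|\mathcal B|$ and $\gamma=|\mathcal C|$.
\item Every element has one label $(\iota,h)$ with $h\in[\chi-R_\iota]$, and picks an element of $\mathcal B_{\iota_j}$ for each $j\in[4]$.
\item Every element picks a 4-tuple of elements of $\mathcal C$.
\item Every element of $\mathcal C$ picks a 5-tuple of elements of $\mathcal B$. Every other element picks one element of the domain.
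\item Two binary relations, arbitrary except that one is false on $\mathcal B\times\mathcal C$ and the other on $\mathcal B\times\mathcal B$.
\end{enumerate}
Sets and labels are unary predicates. Each coordinate of a pick is a binary predicate in which an element has exactly one successor, or none if the pick does not apply to it. Thus $\Gamma_R$ is a \ctwo sentence. Given the sets in the first item, the number of models is
\begin{equation}\label{eq:gadget}
\bigl(\chi\nu^4-R(b)\bigr)^n\,\gamma^{4n}\,\nu^{5\gamma}\,n^{n-\gamma}\,2^{2n^2-\nu\gamma-\nu^2}.
\end{equation}

Let $\Gamma_0$ be the same sentence with all $R_\iota$ replaced by zero. The last three items serve to make $n$ control $\nu$, as the next lemma shows. Its proof is in the appendix.

\begin{lemma}\label{le:conc}
Let $t_0=4n/\ln2$ and $\nu_0=e^{5/6}t_0^{1/6}$. For every fixed $a>0$, a uniformly random model of $\Gamma_0$ satisfies $|\nu-\nu_0|\ge an^{0.1}$ with probability $\exp(-\Omega(n^{0.7}))$.
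\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
In time polynomial in $\log N$, choose $n$ such that $\nu_0$ is within $1$ of the midpoint of $\mathcal I$. Then $n=\Theta(N^{60})$, and $\mathcal I$ has length $\Theta(n^{0.1})$. Let $Z_R$ and $Z_0$ be the numbers of models of the two sentences. By~\eqref{eq:gadget},
\[
\frac{Z_R}{Z_0}=\mathbb E\Bigl[\Bigl(1-\frac{R(b)}{\chi\nu^4}\Bigr)^{n}\Bigr],
\]
where the expectation is over a uniform model of $\Gamma_0$, and $0\le R(b)<\chi\nu^4$.

Call $b$ \emph{good} if $\nu\in\mathcal I$ and $R(b)=0$. If $\nu\in\mathcal I$ and $b$ is not good, then $R(b)\ge1$ and $\nu^4=\Theta(n^{2/3})$. Together with Lemma~\ref{le:conc}, this shows that the vectors that are not good contribute $\exp(-\Omega(n^{1/3}))$ to the expectation.

A negative instance has no good vector. A positive instance has one for every $\nu\in\mathcal I$. Given $\mathcal B$, its partition is uniform among at most $(q+1)^\nu$ possibilities. So in the positive case the good vectors contribute at least $\exp(-O(n^{1/6}))$.

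Consequently, factor-$2$ approximations of $Z_R$ and $Z_0$ decide the instance, by comparing their ratio with $\exp(-n^{1/4})$. One exact sample of $\Gamma_R$ also decides it with high probability, since in the positive case its vector $b$ is good with probability $1-o(1)$. This proves the second statement; randomized counters are amplified by taking medians, and overlong runs are cut off.

For the first statement, recall that deciding whether $u_1y_1^2+u_2y_2=u_3$ has a solution in natural numbers is NP-complete~\cite{MA78}. This reduces to $\BoxP(\mathcal E)$ for the system $y_3=y_1^2$, $u_1y_3+u_2y_2=u_3$, with $N>\max_ju_j$. If both $Z_R$ and $Z_0$ could be approximated in time polynomial in $\log n$, we would have $\mathrm P=\mathrm{NP}$.
\end{proof}

\section{Conclusion and Discussion}

For \fotwo, the sentence-dependent exponent of $n$ can be removed from exact sampling and from approximate counting. A model can be sampled in time proportional to its size, and the leading digits of the count can be found in time polynomial in the length of $n$. Both results come from the bounded curvature of the logarithmic weight of a configuration, a property that counting quantifiers destroy.

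We have not settled whether \emph{exact} counting for \fotwo is fixed-parameter tractable. The count can have $\Theta(n^2)$ digits, and Theorem~\ref{th:count} provides $n^{o(1)}$ of them in time $n^{o(1)}$. Our proofs also need nonnegative weights, and the hidden constants are large, so we make no claim about practical speed. Finally, the second part of Theorem~\ref{th:hard} is a reduction from bounded Diophantine problems, whose hardness we do not derive from a standard parameterized hypothesis. It would be interesting to characterize the \ctwo sentences for which Theorem~\ref{th:count} remains true.

\section*{Appendix}

\subsection{Omitted Proof in Section~\ref{sec:weight}}

\begin{proof}[Proof of Lemma~\ref{le:small}]
Consider $s$ elements with given 1-types and given sets of outstanding demands, and a set of undecided pairs. Suppose that the elements fall into $O(1)$ groups that determine all these data. By inclusion--exclusion, the total weight of the assignments to the undecided pairs that serve all outstanding demands is
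\[
\sum_{(K_u)}(-1)^{\sum_u|K_u|}\prod_{\{u,v\}\text{ undecided}}r(u,K_u;v,K_v).
\]
Here $K_u$ ranges over the subsets of the outstanding demands of $u$. The factor $r(u,K_u;v,K_v)$ is the total weight of the admissible 2-types that serve no demand of $u$ in $K_u$ and no demand of $v$ in $K_v$. A term depends only on how many elements of each group choose each subset. Collecting equal terms with multinomial coefficients evaluates the sum in time $(s+2)^{O(1)}$.

This computes $\rho_i$. It also decides whether some row serves a given demand of a small element: declare that demand outstanding and test for positivity. The hard demands are then known, and the formula gives $\sigma$.

To draw a core, decide the pairs of $S$ in lexicographic order. At each step, group the elements by 1-type, by outstanding demands, and by position relative to the two elements of the current pair. The formula then gives the exact conditional probability of each 2-type.
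\end{proof}

\subsection{Omitted Proof in Section~\ref{sec:pieces}}

\begin{proof}[Proof of Lemma~\ref{le:poly}]
Let $B_{2j}$ denote the Bernoulli numbers. For real $t>0$, Stirling's series gives
\[
\ln t!\approx(t+\tfrac12)\ln t-t+\tfrac12\ln2\pi+\sum_{j=1}^{D}\frac{B_{2j}\,t^{1-2j}}{2j(2j-1)},
\]
with error at most the first omitted term~\cite{DLMF}. Since $|B_{2j}|\le4(2j)!/(2\pi)^{2j}$, the error is at most $2^{-D}$ when $t\ge D$. For an integer $t<D$, we compute $t!$ exactly. The other coefficients of $F$ come from logarithms of rationals with $\ell^{O(1)}$ bits. This proves the last claim.

At safe points $n_i\ge T/2$ for $i\in L$. So for large $C$, the series evaluates $F$ at rational safe points with error $O(n^{-3})$, and with any prescribed constant in this bound. As the Hessian is bounded, difference quotients with a step of order $1/n$ give the gradient within $1/n$.

To construct $G$, take $D=\ell+O(1)\le T$. For $i\in L$, substitute $n_i=\frac32X_i(1+u)$, so that $|u|\le1/3$ on $P$. On the complex disc $|u|\le1/2$, the functions $\ln(1+u)$ and $(1+u)^{1-2j}$, $j\le D$, are analytic and bounded by $4^D$. By Cauchy's estimate, truncating their power series at degree $D'$ causes error $O(4^D(2/3)^{D'})$. In Stirling's series they are multiplied by factors of size $O(n)$. Hence $D'=O(\ell)$ suffices. Rounding the coefficients to $\ell^{O(1)}$ bits and substituting $\vecn=\vecn(z)$ gives $G$.
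\end{proof}

\subsection{Omitted Proof in Section~\ref{sec:sample}}

\begin{proof}[Proof of Lemma~\ref{le:index}]
The case $k=0$ is trivial. For a vector $\mathbf j=(j_1,\dots,j_k)$ of integers with $0\le j_i\le\log_2(2R+1)$, put $Y^{\mathbf j}_k=Y$ and
\[
Y^{\mathbf j}_{i-1}=\bigl\{y\in\Reals^{i-1}:\exists a\ \ \{y\}\times[a,a+2^{j_i}-1]\subseteq Y^{\mathbf j}_i\bigr\}.
\]
The set $Y_i^{\mathbf j}$ depends only on $j_{i+1},\dots,j_k$, and it is compact by induction. It is defined by a formula with at most $3k$ variables, so (F3) gives a quantifier-free description of size $s^{O(1)}$. We can therefore compute a bound $\Lambda=s^{O(1)}$ such that every fiber $\{t:(y,t)\in Y^{\mathbf j}_i\}$ is a union of at most $\Lambda$ disjoint closed intervals.

Call $\mathbf j$ \emph{realized} if $Y^{\mathbf j}_0$ is nonempty. The points $a,a+1,\dots,a+2^{j_i}-1$ have distinct floors. By downward induction on $i$, the fiber of $Y$ above any point of $Y_i^{\mathbf j}$ contains points with $2^{j_{i+1}+\dots+j_k}$ distinct floors. For realized $\mathbf j$ this gives
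\begin{equation}\label{eq:floors}
|\lfloor Y\rfloor|\ge2^{j_1+\dots+j_k}.
\end{equation}

Assign a vector $\mathbf j(z)$ to each $z\in Y\cap\Ints^k$ as follows. For $i=k,\dots,1$, suppose $(z_1,\dots,z_i)\in Y^{\mathbf j}_i$. Consider the interval containing $z_i$ in the fiber above $(z_1,\dots,z_{i-1})$. Let $j_i\ge0$ be the largest integer such that this interval has length at least $2^{j_i}-1$. Then $(z_1,\dots,z_{i-1})\in Y^{\mathbf j}_{i-1}$, so the process continues, and $\mathbf j(z)$ is realized. By the maximality of $j_i$, the interval contains at most $2^{j_i+1}$ integers.

The \emph{code} of $z$ consists of $\mathbf j(z)$ and, for each $i$, the position of this interval in its fiber and the position of $z_i$ among its integers. All codes lie in an explicit set of size
\[
N=\sum_{\mathbf j\text{ realized}}\ \prod_{i\in[k]}\Lambda2^{j_i+1},
\]
which we identify with $[N]$. There are $s^{O(1)}$ vectors $\mathbf j$, so~\eqref{eq:floors} gives $N\le s^{O(1)}|\lfloor Y\rfloor|$.

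To evaluate the map, recover $z_1,\dots,z_k$ in this order using (F3). The value is undefined if a specified interval or integer does not exist, or if $\mathbf j(z)$ differs from the specified vector. Each point of $Y\cap\Ints^k$ is then obtained from its own code and from no other index.
\end{proof}

\subsection{Omitted Proof in Section~\ref{sec:hard}}

\begin{proof}[Proof of Lemma~\ref{le:conc}]
Let $\omega(\nu,\gamma)$ be the number of models of $\Gamma_0$ with given $\nu,\gamma\ge1$, divided by $\chi^nn^n2^{2n^2}$. The partitioned set $\mathcal B$ can be chosen in between $1$ and $(qn)^\nu$ ways. We also have $\binom n\gamma n^{-\gamma}\le(e/\gamma)^\gamma$. For $\gamma\le n/2$, this bound is tight up to a factor $\exp(O(\gamma^2/n+\log n))$.

Put $t=\nu\gamma$ and $x=\nu t^{-1/6}$, and define
\[
h(t)=4n\ln t-t\ln2,\qquad g(x)=\frac{1+6\ln x}{x}.
\]
Since $\gamma\ln(e\nu^5/\gamma)=t^{5/6}g(x)$, equation~\eqref{eq:gadget} gives
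\[
\ln\omega(\nu,\gamma)=h(t)+t^{5/6}g(x)+\xi.
\]
Here always $\xi\le\nu\ln(qn)-\nu^2\ln2\le O(\log^2n)$. Moreover, $\xi\ge-O(n^{2/3})$ when $\nu=O(n^{1/6})$ and $\gamma=O(n^{5/6})$.

The function $h$ is maximal at $t_0$, and $g$ is maximal at $x_0=e^{5/6}$, with $g(x_0)>0$. Writing $\Delta=|t-t_0|$, we have
\begin{align*}
h(t)&\le h(t_0)-\Omega(\min\{\Delta^2/n,\Delta\}),\\
g(x)&\le g(x_0)-\Omega(\min\{(x-x_0)^2,1\}).
\end{align*}
Let $\Phi=h(t_0)+t_0^{5/6}g(x_0)$. Take $\nu$ nearest to $\nu_0$ and $\gamma$ nearest to $t_0/\nu$. Then $\Delta=O(n^{1/6})$ and $|x-x_0|=O(n^{-1/6})$, so $\ln\omega\ge\Phi-O(n^{2/3})$ for this pair.

For an arbitrary pair, concavity gives $t^{5/6}\le t_0^{5/6}+O(n^{-1/6}\Delta)$. The extra term is absorbed by half of the loss in $h$, up to $O(n^{2/3})$. Hence
\begin{align*}
\ln\omega\le\Phi+O(n^{2/3})&-\Omega(\min\{\Delta^2/n,\Delta\})\\
&-\Omega(t^{5/6}\min\{(x-x_0)^2,1\}).
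\end{align*}

Now let $|\nu-\nu_0|\ge an^{0.1}$. If $\Delta\ge n^{0.9}$, the first loss is $\Omega(n^{0.8})$. Otherwise $t=t_0(1+O(n^{-0.1}))$. Since $|\nu t_0^{-1/6}-x_0|=\Omega(n^{-1/15})$ and $1/15<0.1$, we get $|x-x_0|=\Omega(n^{-1/15})$. The second loss is then $\Omega(n^{5/6-2/15})=\Omega(n^{0.7})$. In both cases $\ln\omega\le\Phi-\Omega(n^{0.7})$. Summing over the at most $n^2$ pairs, and comparing with the pair chosen above, proves the lemma.
\end{proof}

\end{document}
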